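\documentclass[aps,reprint]{revtex4-1}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\IP}{{\mathbb P}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Sym}{\operatorname{Sym}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Distinguishing Elliptic Fibrations Exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a necessary and sufficient condition, read off from the configuration matrix, for a complete intersection Calabi-Yau manifold in a product of projective spaces (CICY) to be elliptically fibred. It holds in every dimension $n\geq3$ and for every smooth choice of defining equations. For each $n\geq 4$ there are elliptic CICYs without an obvious elliptic fibration, the proxy used so far in computer scans and in machine learning. We classify these for $n=4$: in the conventions of the standard list there are $18$ such matrices. At least $444$ of the $462$ undecided entries of that list are therefore not elliptic. We also show that every CICY $4$-fold of $SU(4)$ holonomy with $h^{1,1}>8$ is elliptic. This bound is sharp and improves the known threshold $h^{1,1}>12$.
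\end{abstract}

\maketitle

\section{Introduction and Summary}

Elliptically fibred Calabi-Yau manifolds hold a special place among string geometries. They define the vacua of F-theory~\cite{Vafa}, with $4$-folds giving the four-dimensional ones. They obey strong finiteness theorems~\cite{Gross,FX}. They also make up the bulk of the known datasets~\cite{GHL2,AGGL,HT}, which has drawn attention to the few manifolds that are not fibred~\cite{AGNT}. One would like to tell the two kinds apart from the defining data alone.

The general criterion, due to Oguiso and Wilson for $3$-folds under mild hypotheses~\cite{Oguiso,Wilson} and conjectured by Koll\'ar for $n$-folds~\cite{Kollar}, asks for a rational nef class $D$ with $D^{n-1}\neq0$ and $D^n=0$. A recent preprint announces a semiampleness theorem that implies the conjecture~\cite{OAI}; we do not use it. The criterion can only be applied once the nef cone is known.

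For complete intersections in products of projective spaces (CICYs), scans have therefore relied mainly on obvious elliptic fibrations (OEFs), which are visible in the configuration matrix~\cite{GHL2}. Anderson, Gao, Gray and Lee found that the $53$ CICY $3$-folds without an OEF are not elliptic~\cite{AGGL}. He and Lee then trained a neural network to recognise ellipticity, reporting accuracies above $99\%$ for $3$-folds and $96\%$ for $4$-folds~\cite{HL}. Their $4$-fold labels were the OEFs, and they left open whether a CICY $4$-fold can be elliptic without one. To our knowledge this has remained open.

In this letter we solve the recognition problem in all dimensions $n\geq3$. Theorem~\ref{main} decides ellipticity by counting rows and columns of the configuration matrix. A CICY without an OEF can be elliptic, but only through a conic bundle on a quadric or on a sextic del Pezzo surface. Theorem~\ref{hidden} lists all $4$-folds for which this happens, and Theorem~\ref{bound} gives the sharp bound on $h^{1,1}$ for non-elliptic ones. The main step is to determine the nef cone, after a small deformation, of every CICY without an OEF.

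Several ideas are taken from earlier work. The use of del Pezzo surfaces as ambient factors follows~\cite{AGGL}. The reduction of matrices and the degree count~\eqref{count} go back to~\cite{GH,CDLS}. Nef cones were known for general intersections of ample divisors under suitable dimension bounds (see~\cite{Yanez}), for certain fibre products~\cite{GLW}, and for $4{,}957$ CICY $3$-folds~\cite{AGGL}. Closest to our method is the work of Wang~\cite{Wang}, who treats all smooth members of $4{,}874$ of these $3$-fold families, using lines in the ambient factors, and who also studies curve and surface bases. Our main tool is the positivity criterion of~\cite{CCLMZ,HX}.

The letter is organised as follows. Section~\ref{s:cicy} fixes notation and describes the fibrations visible in a matrix. Section~\ref{s:main} proves the criterion, tests it on $3$-folds as a control case, and applies it to $4$-folds. Section~\ref{s:out} concludes.

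\section{CICYs and Elliptic Fibrations}\label{s:cicy}

Let $\cA=\IP^{n_1}\times\cdots\times\IP^{n_m}$, with hyperplane classes $H_r$. A configuration is a matrix of non-negative integers
\begin{equation}
M=\left[\begin{array}{c|ccc}
\IP^{n_1}&a^1_1&\cdots&a^1_K\\
\vdots&\vdots&&\vdots\\
\IP^{n_m}&a^m_1&\cdots&a^m_K
\end{array}\right],\quad \sum_\alpha a^r_\alpha=n_r+1 .
\end{equation}
Column $\alpha$ has class $L_\alpha=\sum_r a^r_\alpha H_r$ and degree $|a_\alpha|=\sum_r a^r_\alpha$. It \emph{meets} row $r$ if $a^r_\alpha>0$. For sets $S$ of rows and $J$ of columns we write $n_S$, $H_S$ and $L_J$ for the corresponding sums.

A \emph{member} $X$ of $M$ is the common zero locus of sections of the $L_\alpha$ whose differentials are independent along $X$. General sections have this property. A member has trivial canonical bundle and dimension $n=\sum_r n_r-K$. We assume that $n\geq3$ and that $M$ is \emph{connected}, that is, not block diagonal after permutations. This only excludes direct products. As in~\cite{HL}, $X$ is \emph{elliptic} if it has a morphism onto a projective variety with general fibre a curve of genus one. No section is required.

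For a set $T$ of rows, let $F_T$ be the configuration formed by these rows and the columns meeting them, and let $\delta(T)$ be its expected dimension. We say that $M$ has an OEF if the general member of some $F_T$ is non-empty of dimension one. Table~\ref{t:stat} compares what was known for the lists of~\cite{CDLS,GHL1} with what is proved here.

\begin{table}[t]
\begin{tabular}{|l|c|c|c|c|}\hline
&Total&no OEF&not elliptic&elliptic if\\ \hline
CICY3&$7{,}868$&$53$&$53$&$h^{1,1}>4$\\ \hline
CICY4, before&$905{,}684$&$462$&not known&$h^{1,1}>12$\\ \hline
CICY4, here&$905{,}684$&$462$&$\geq444$&$h^{1,1}>8$\\ \hline
\end{tabular}
\caption{Ellipticity of the non-product CICYs. The first two lines are from~\cite{GHL2,AGGL,HL}.\label{t:stat}}
\end{table}

For a globally generated class $D$ on a smooth projective variety $P$, let $\nu_P(D)$ be the dimension of the image of the associated map. It is also the largest $k$ with $D^k\neq0$, so it is a topological quantity. We use the following Hall-type theorem (\cite[Thm.~3.12]{CCLMZ}; see also~\cite{HX}). For globally generated $D_1,\dots,D_k$,
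\begin{equation}\label{hall}
D_1\cdots D_k\neq0\ \Longleftrightarrow\ \nu_P\Big(\sum_{j\in J}D_j\Big)\geq|J|\ \text{ for all }J .
\end{equation}
When this holds, any sections of $D_1,\dots,D_k$ have a common zero. Suppose $X\subset P$ is a smooth irreducible complete intersection of globally generated classes $L_\alpha$. Applying~\eqref{hall} to $D^k\prod_\alpha L_\alpha$ gives
\begin{equation}\label{nuX}
\nu_X(D)=\min_J\big(\nu_P(D+L_J)-|J|\big).
\end{equation}

For a set $S$ of rows, let $I(S)$ be the set of columns that meet no row outside $S$. Their equations define a \emph{base} $B_S\subset\cA_S=\prod_{r\in S}\IP^{n_r}$. Put
\begin{equation}\label{dnu}
d(S)=n_S-|I(S)|,\qquad \nu(S)=\min_{S'\supseteq S}d(S').
\end{equation}
By~\eqref{nuX}, $\nu(S)=\nu_X(H_S)$ is the dimension of the image of $X$ in $\cA_S$. (The next lemma shows that $X$ is non-empty and irreducible.) Directly from the definition, $d$ is submodular: $d(S\cup S')+d(S\cap S')\leq d(S)+d(S')$. Hence so is $\nu$.

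\begin{lemma}\label{koszul}
A member of a connected configuration of expected dimension $\delta\geq0$ is non-empty. If $\delta\geq1$, it is connected and $H^i(\cO)=0$ for $0<i<\delta$. If $S$ is a proper set of rows of $M$ and $B_S$ is cut out transversally, then $H^0(\cO_{B_S})=\IC$ and $H^{i}(\cO_{B_S})=0$ for $i>0$.
\end{lemma}

\begin{proof}
The Koszul resolution has summands $\cO(-L_J)$. Such a bundle has cohomology only if, in every row, the entries of $J$ add up to $0$ or $n_r+1$. By connectedness, $J$ is then empty or consists of all columns. These two cases contribute $\IC$ in total degrees $0$ and $\delta$, and no differential joins them when $\delta\geq0$. For $B_S$ only $J=\emptyset$ occurs.
\end{proof}

Call $T$ connected if $F_T$ is. Split the complement of $S$ into connected components $T$. For each of them
\begin{equation}\label{delta}
\delta(T)=d(S\cup T)-d(S),
\end{equation}
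and these numbers add up to $n-d(S)$. A fibre of $X\to B_S$ is a product of zero loci with configurations $F_T$. For general $X$ and a general point of $B_S$, these factors are general members.

\begin{lemma}\label{base}
If $d(S)=\nu(S)$, then for every member $X$ the map $X\to B_S$ is onto and $B_S$ is cut out transversally.
\end{lemma}

\begin{proof}
By~\eqref{delta}, all $\delta(T)\geq0$. General equations of type $F_T$ have a solution by Lemma~\ref{koszul}, so by properness all do. Thus the map is onto, and transversality of $B_S$ follows from that of $X$.
\end{proof}

\begin{lemma}\label{oef}
The following are equivalent: (a) $M$ has an OEF; (b) $\delta(T)=1$ for some connected $T$; (c) $\nu(S)=n-1$ for some $S$.
\end{lemma}

\begin{proof}
Given (a), one connected factor of the fibre has dimension one, which is (b). Given (b), let $S$ be the complement of $T$. By Lemma~\ref{koszul}, a general $X$ maps onto $B_S$, which has dimension $n-1$. This is (c). Given (c), enlarge $S$ so that $d(S)=\nu(S)=n-1$. The components of the complement have $\delta\geq0$ with sum $1$, and Lemma~\ref{koszul} gives (a).
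\end{proof}

Let $t(S)$ be the sum of the entries of the rows $S$ in the columns outside $I(S)$. The Calabi-Yau condition gives
\begin{equation}\label{count}
2d(S)=\sum_{r\in S}(n_r-1)+\sum_{\alpha\in I(S)}(|a_\alpha|-2)+t(S).
\end{equation}

We call $M$ \emph{reduced} if every column has degree at least $2$, and $d(S)\geq2$ whenever $I(S)\neq\emptyset$. Any $M$ can be reduced as follows. First solve the linear equations, dropping any factor that becomes a point. Then~\eqref{count} gives $d(S)\geq1$ for all non-empty $S$, since $t(S)\geq1$ when $S$ is proper. If $d(S)=1$ and $I(S)\neq\emptyset$, then $B_S\cong\IP^1$ by Lemmas~\ref{koszul} and~\ref{base}. Delete $I(S)$ and replace $S$ by one $\IP^1$ row, whose entries are the degrees of the remaining columns on $B_S$. Repeat while possible.

In this step each $H_r$ with $r\in S$ is a positive multiple of the new hyperplane class, because $\nu(\{r\})\geq1$. So the matrix stays connected and no linear column appears. Reduction takes members to isomorphic members and preserves the cone spanned by the $H_r$ on $X$. By Lemma~\ref{oef} it preserves the presence or absence of an OEF. In a reduced matrix, $d(S)=1$ only when $S$ is a single $\IP^1$ row.

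\section{Deciding Elliptic Fibrations}\label{s:main}

Two bases play a special role, the quadric surface and the del Pezzo surface of degree six:
\begin{equation}
Q=\left[\begin{array}{c|c}\IP^3&2\end{array}\right],\qquad
V=\left[\begin{array}{c|cc}\IP^2&1&1\\ \IP^2&1&1\end{array}\right].
\end{equation}
Both carry conic bundles over $\IP^1$ which no row displays. We say that a set $R$ of rows has type $Q$ or $V$ if the rows $R$ and the columns $I(R)$ form that matrix.

\begin{theorem}\label{main}
Let $M$ be connected and reduced, with $n\geq3$, and let $X$ be any member. Then $X$ is elliptic if and only if one of the following holds.
\begin{enumerate}
\item[(i)] Some set $S$ of rows has $\nu(S)=n-1$.
\item[(ii)] There are a set $R$ of type $Q$ or $V$ and a set $S$ with $\nu(S)=n-2$ and $\nu(S\cup R)=n$.
\end{enumerate}
\end{theorem}

For sufficiency it is enough to map $X$ onto a variety of dimension $n-1$. The general fibre of the Stein factorisation is then a smooth connected curve with trivial canonical bundle. In case (i), project to $\cA_S$. In case (ii), $B_R$ is smooth by Lemma~\ref{base}, so it has a conic bundle $B_R\to\IP^1$. The image of $X$ in $\cA_S\times B_R$ has dimension $n$. Its image in $\cA_S\times\IP^1$ therefore has dimension at least $n-1$, and at most $\nu(S)+1=n-1$.

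Necessity occupies the next four subsections. Throughout them, \emph{$M$ is reduced and has no OEF}.

\subsection{Surface Blocks}

A \emph{block} is a maximal set $R$ of rows with $d(R)=2$ and $I(R)\neq\emptyset$. Any strictly larger set has $d\geq3$. The rows of a block are connected through the columns $I(R)$. Indeed, $d$ is additive over the connected pieces, a piece containing a column has $d\geq2$, and any other piece has $d\geq1$.

\begin{lemma}\label{fibres}
Let $R$ be a block or a single $\IP^1$ row. Then $B_R$ is smooth, $\pi:X\to B_R$ is onto, and every component $T$ of the complement of $R$ has $\delta(T)\geq2$. For general $X$ we have $\pi_*\cO_X=\cO$ and $\mathrm R^1\pi_*\cO_X=0$.
\end{lemma}

\begin{proof}
In both cases every strictly larger set has larger $d$. So Lemma~\ref{base} applies, and $\delta(T)\geq1$ by~\eqref{delta}. Lemma~\ref{oef} excludes $\delta(T)=1$. By Lemma~\ref{koszul}, the general fibre is connected and has $H^1(\cO)=0$. Hence $\pi_*\cO_X=\cO$ and $\mathrm R^1\pi_*\cO_X$ is torsion. For a surjection from a smooth projective variety, the sheaves $\mathrm R^i\pi_*\omega_X$ are torsion-free~\cite[Thm.~2.1]{Kollar86}. Since $\omega_X=\cO_X$, the claim follows.
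\end{proof}

\begin{lemma}\label{dP}
For a block $R$, the surface $B_R$ is weak del Pezzo ($-K$ is nef and big) with $K^2\geq4$. A block without $\IP^1$ rows has type $Q$ or $V$.
\end{lemma}

\begin{proof}
Some column outside $I(R)$ meets $R$. If only one did, we would have $\delta(R)=1$, an OEF. So at least two do, and adjunction gives $-K=L+L'$ with $L,L'$ globally generated and non-zero. Now $h^0(-L)=0$ and $h^2(-L)=h^0(-L')=0$. As $\chi(\cO)=1$,
\[
0\geq\chi(-L)=1-\tfrac12L\cdot L',
\]
and so $K^2\geq 2L\cdot L'\geq4$.

Since $t(R)\geq2$, equation~\eqref{count} gives $\sum_{r\in R}(n_r-1)\leq2$. Suppose there is no $\IP^1$ row. As $I(R)\neq\emptyset$, the rows are $\IP^3$ or $\IP^2\times\IP^2$, and the columns of $I(R)$ have degree $2$. A conic in one $\IP^2$ is excluded because $M$ is reduced. This leaves $Q$ and $V$.
\end{proof}

Suppose that two distinct blocks $R,R'$ overlap. Then $d(R\cup R')\geq3$, so $d(R\cap R')\leq1$. The overlap is thus a single $\IP^1$ row $r$, and $I(R)\cap I(R')=\emptyset$. Row $r$ has one entry $1$ in $I(R)$ and one in $I(R')$. It meets no other column and lies in no third block.

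Such a block has primitive canonical class. To see this, write the equation of $I(R)$ that involves $r$ as $x_0f_0+x_1f_1=0$. Since $M$ is reduced, the rows on which $f_0,f_1$ depend form a non-empty set which is not a single $\IP^1$ row. That set has $\nu\geq2$, so $f_0$ and $f_1$ vanish together at some point of $X$. Varying $(x_0:x_1)$ from there gives a curve in $B_R$ of anticanonical degree $1$. In particular $B_R$ is not deformation equivalent to $\IP^2$ or $\IP^1\times\IP^1$.

We now change the ambient space. Let $Y=\prod_iY_i$ have one factor $B_R$ for each block, and one factor $\IP^{n_r}$ for each row in no block. Then $X$ is cut out of $Y$ by two kinds of equation:
\begin{itemize}
\item the \emph{outer} columns of $M$, which belong to $I(R)$ for no block $R$;
\item a \emph{link} for each shared row, equating the two maps to its $\IP^1$. Its class is $F+F'$, where $F,F'$ are the fibre classes on the two surfaces.
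\end{itemize}
The number of equations equals the codimension, so $X$ is a transversal complete intersection in $Y$. When working on $Y$ we call both kinds columns and write $L_\alpha=\sum_iL^i_\alpha$ for their classes. Each $L_\alpha^i$ is globally generated, and $\sum_\alpha L^i_\alpha=-K_{Y_i}$ by adjunction.

An outer column has $\nu_X(L_\alpha)\geq3$. Otherwise its rows would lie in a set with $d\leq2$ and $I\neq\emptyset$, hence in a block. Together with~\eqref{nuX}, this gives
\begin{equation}\label{key}
\begin{gathered}
\nu_Y(L_J)\geq|J|+\nu_X(L_J),\\
\nu_X(L_J)\geq3\ \text{ if $J$ contains an outer column.}
\end{gathered}
\end{equation}

\subsection{Divisors}

\begin{proposition}\label{pic}
The restriction $H^2(Y,\mathbb Q)\to H^2(X,\mathbb Q)$ is onto.
\end{proposition}

\begin{proof}
The claim is topological and the members form a connected family, so we may take $X$ general. By Lemma~\ref{koszul}, $H^2(X,\IC)=H^1(\Omega_X)$. The conormal sequence gives the exact sequence
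\[
\bigoplus_iH^1(X,\pi_i^*\Omega_{Y_i})\to H^1(\Omega_X)\to\bigoplus_\alpha H^2(X,-L_\alpha).
\]
We use Kawamata-Viehweg vanishing in the form $H^j(X,-L)=0$ for $L$ globally generated and $j<\nu_X(L)$~\cite[\S4.3]{Laz}. It removes the terms on the right that come from outer columns.

A link restricts to $\pi^*\cO(2)$, where $\pi:X\to\IP^1$ is given by the shared row. By Lemma~\ref{fibres} and the Leray sequence, its term is $H^0(\mathrm R^2\pi_*\cO_X\otimes\cO(-2))$. This injects into $H^0(\mathrm R^2\pi_*\cO_X)=H^2(\cO_X)=0$.

It remains to see that $H^1(\Omega_{Y_i})\to H^1(X,\pi_i^*\Omega_{Y_i})$ is onto. For a block or a $\IP^1$, this follows from Lemma~\ref{fibres}. For $\IP^{n_r}$ with $n_r\geq2$ we have $\nu_X(H_r)\geq2$, so $H^1(X,-H_r)=0$. The Euler sequence then shows that the target is spanned by the hyperplane class.
\end{proof}

\subsection{Curves}

A weak del Pezzo surface lies in a smooth projective family with del Pezzo general fibre, to which all its line bundles extend. One moves the blown-up points of $\IP^2$, or deforms $\mathbb F_2$ to $\IP^1\times\IP^1$. Nef line bundles on such a surface have no higher cohomology, by Kawamata-Viehweg vanishing. So their sections extend, and global generation persists nearby.

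We can therefore deform $X\subset Y$, with its equations, so that all block surfaces become del Pezzo. We call the result a \emph{del Pezzo deformation} and keep the notation. The values of $\nu_X$, the surjectivity of $X$ onto each block surface, \eqref{key} and Proposition~\ref{pic} are topological, and continue to hold.

\begin{proposition}\label{nef}
On a del Pezzo deformation, $\Nef(X)$ is the image of $\Nef(Y)$. If there are no links, then $h^{1,1}(X)=\sum_ih^{1,1}(Y_i)$.
\end{proposition}

\begin{proof}
In this proof, regard any factor $\IP^1\times\IP^1$ as two factors $\IP^1$. We saw above that links do not involve such a factor, or any projective space.

The Mori cone $\NE(Y)$ is generated by lines in projective spaces, $(-1)$-curves, and fibres of factors $\mathbb F_1$. Lines have degree zero on all links. So does the fibre of $\mathbb F_1$, since every nef class of square zero on $\mathbb F_1$ is a multiple of it. A $(-1)$-curve $E$ has $\sum_\alpha L_\alpha\cdot E=1$, so it has degree $1$ on one column and degree $0$ on all others.

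Let $\Lambda$ be spanned by the differences $F-F'$, one for each link. These vanish on $X$. In a non-negative combination of the generators which is orthogonal to $\Lambda$, the coefficients on the two sides of each link have equal sums. Hence $\NE(Y)\cap\Lambda^\perp$ is generated by
\begin{enumerate}
\item[(a)] lines;
\item[(b)] $(-1)$-curves of degree zero on all links;
\item[(c)] fibres of factors $\mathbb F_1$;
\item[(d)] sums $E+E'$ of $(-1)$-curves with $F\cdot E=F'\cdot E'=1$ for a link $F+F'$.
\end{enumerate}
We show that each of these is the class of a curve on $X$. This suffices. By Proposition~\ref{pic}, a nef class on $X$ lifts to $Y$, and the lift then lies in the dual cone, which is $\Nef(Y)+\Lambda$. If there are no links, the curves span $H_2(Y,\mathbb Q)$, so restriction is also injective.

In each case let $Z$ be the product of the factors not carrying the curve, and let $L'_\alpha$ be the part of $L_\alpha$ on $Z$.

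\emph{(a)} Let $Y_i=\IP^k$ and let $e_\alpha$ be the degree of $L_\alpha^i$, so that $\sum e_\alpha=k+1$. Let $G$ be the Grassmannian of lines, $U$ its tautological bundle, and $\sigma=c_1(U^*)$. The equations of $X$ define a section of
\[
\mathcal E=\bigoplus_\alpha\Sym^{e_\alpha}U^*\boxtimes L'_\alpha
\]
on $G\times Z$, whose zeros are the required lines. We show that $c_{\rm top}(\mathcal E)\neq0$. Consider first
\[
\Pi=\prod_{e_\alpha>0}(\sigma+L'_\alpha)^{e_\alpha+1}\prod_{e_\alpha=0}L'_\alpha .
\]
Take a collection of its linear factors, coming from a set $J$ of columns. If $e_\alpha=0$ throughout $J$, there are $|J|$ factors, and their sum has $\nu=\nu_Y(L_J)\geq|J|$. Otherwise $J$ contains an outer column. There are then at most $|J|+k+1$ factors, and by~\eqref{key} their sum has
\[
\nu=2(k-1)+\nu_Y(L_J)-k\geq|J|+k+1 .
\]
So $\Pi\neq0$ by~\eqref{hall}. Hence some term $\prod_\alpha\sigma^{j_\alpha}(L'_\alpha)^{e_\alpha+1-j_\alpha}$ is non-zero, where $j_\alpha=0$ if $e_\alpha=0$.

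The matching term of $c_{\rm top}(\mathcal E)$ has $c_{j_\alpha}(\Sym^{e_\alpha}U^*)$ in place of $\sigma^{j_\alpha}$. Pair opposite Chern roots of $\Sym^eU^*$. Its total Chern class becomes a product of factors
\[
1+e\sigma+l(e-l)\sigma^2+(e-2l)^2c_2(U^*),\quad 0\leq l<e/2,
\]
times $1+e\sigma/2$ if $e$ is even. For $e\geq1$ and $j\leq e+1$, the class $c_j$ is thus a non-zero polynomial in $\sigma$ and $c_2(U^*)$ with non-negative coefficients. The class $c_2(U^*)^b$ is that of the lines in a $\IP^{k-b}$, and $\sigma$ is ample. So every monomial in these two classes of degree at most $\dim G$ is effective and non-zero. The matching term is therefore non-zero. All terms are effective, so $c_{\rm top}(\mathcal E)\neq0$.

For (b) and (c), $Y_i$ is a block surface. As $X$ maps onto it, $\nu_X(L_J)\geq\nu_{Y_i}(L^i_J)$. Also $\nu_Z(L'_J)=\nu_Y(L_J)-\nu_{Y_i}(L_J^i)$, so~\eqref{key} gives
\begin{equation}\label{surf}
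\nu_Z(L'_J)\geq
\begin{cases}
|J|&\text{always},\\
|J|+1&\text{if $J$ has an outer column.}
\end{cases}
\end{equation}

\emph{(b)} One column $\beta$ has degree $1$ on $E$, and it is outer. The condition $E\times\{z\}\subset X$ is the vanishing at $z$ of two sections of $L'_\beta$ and one section of each other $L'_\alpha$. By~\eqref{surf} and~\eqref{hall}, it has a solution.

\emph{(c)} Let $C$ be the fibre and $H$ the pullback of a line from $\IP^2$. Write $L^i_\alpha=e_\alpha H+b_\alpha C$, with $e_\alpha,b_\alpha\geq0$ and $\sum e_\alpha=2$. The direct image of this bundle on the base $\IP^1$ is $\cO(b_\alpha)\oplus\cdots\oplus\cO(b_\alpha+e_\alpha)$. We therefore need a common zero on $\IP^1\times Z$ of sections of the bundles $\cO(j)\boxtimes L'_\alpha$ with $b_\alpha\leq j\leq b_\alpha+e_\alpha$.

Take a collection of these, coming from columns $J$. If each column contributes only one, \eqref{surf} gives the inequality in~\eqref{hall}. Otherwise $J$ contains an outer column and some $j$ is positive. There are at most $|J|+2$ bundles, and their sum has $\nu=1+\nu_Z(L'_J)\geq|J|+2$. So a common zero exists.

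\emph{(d)} Let $\lambda$ be the link, joining $Y_i$ and $Y_{i'}$. Its equation has bidegree $(1,1)$ on $E\times E'$, so it vanishes on a curve of class $E+E'$. Every other $L_\alpha$ is trivial on $E\times E'$. We thus need a common zero on $Z$ of one section of each $L'_\alpha$ with $\alpha\neq\lambda$.

Let $\lambda\notin J$ and put $N=L_J+L_\lambda$. Let $u,u'\in\{1,2\}$ be the values of $\nu$ for the parts of $N$ on $Y_i$ and $Y_{i'}$. By~\eqref{key},
\[
\nu_Z(L'_J)\geq|J|+1+\nu_X(N)-u-u'.
\]
So it is enough that $\nu_X(N)\geq u+u'-1$. If $u$ or $u'$ equals $1$, this holds because $X$ maps onto each surface. If $u=u'=2$, the two parts of $N$ define generically finite maps of $Y_i$ and $Y_{i'}$. As $X$ dominates both, $\nu_X(N)$ is at least the dimension of the image of $X$ in $Y_i\times Y_{i'}$. That dimension is at least $3$, by maximality of blocks.
\end{proof}

\subsection{Proof of the Criterion}

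\begin{lemma}\label{jump}
If $R$ is a block and $\nu(S)<n=\nu(S\cup R)$, then $R$ and $S$ satisfy condition (ii).
\end{lemma}

\begin{proof}
The value $n-1$ is excluded by Lemma~\ref{oef}, and $\nu(S)\geq n-\nu(R)$. So $\nu(S)=n-2$. Suppose $R$ has a $\IP^1$ row $r$. Then $\nu(S\cup\{r\})\leq n-1$, so it equals $n-2$. Submodularity gives
\[
\nu(S\cup R)\leq\nu(S\cup\{r\})+\nu(R)-\nu(\{r\})=n-1,
\]
a contradiction. By Lemma~\ref{dP}, $R$ has type $Q$ or $V$.
\end{proof}

Now let $X$ be elliptic, and let $D$ be the pullback of an ample class from the base. Then $D$ is nef, $D^{n-1}\neq0$ and $D^n=0$. By Proposition~\ref{pic}, a multiple of $D$ comes from a line bundle on $Y$. A line bundle that is nef on one fibre of a projective family is nef on the very general fibre~\cite[Prop.~1.4.14]{Laz}. We may therefore pass to a very general del Pezzo deformation. There Proposition~\ref{nef} gives $D=\sum_iD_i$ with $D_i$ nef on $Y_i$.

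Let $S_0$ consist of the rows of the factors on which $D_i$ is big. For large $c$, the class $cD-H_{S_0}$ is pseudo-effective on $X$. Since $D$ is not big, $\nu(S_0)<n$.

Let $S_1$ consist of the rows of the factors on which $D_i\neq0$. For large $c$, the class $cH_{S_1}-D$ is nef. Hence $\nu(S_1)\geq n-1$, and so $\nu(S_1)=n$.

A non-zero nef class on a projective space is big, so $S_1$ is obtained from $S_0$ by adding blocks. Add them one at a time. At some step $\nu$ first reaches $n$, and Lemma~\ref{jump} gives (ii). This proves Theorem~\ref{main}.\hfill$\square$

\subsection{Control Case: CICY Threefolds}

As a check, we recover the known $3$-fold statements of~\cite{AGGL} without the list. Let $M$ be reduced, with $n=3$ and no OEF. A block would force $n\geq4$, by Lemma~\ref{fibres}. So (ii) fails, $X$ is not elliptic, and $h^{1,1}=m$.

A $\IP^2$ row, or a pair of $\IP^1$ rows, would have $\nu=2$. So at most one row has $n_r\leq2$. Applied to all rows, \eqref{count} gives $\sum_r(n_r-1)\leq6$, so at most three rows have $n_r\geq3$. Hence $h^{1,1}\leq4$, as in Table~\ref{t:stat}.

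\subsection{CICY Fourfolds}

Let $M$ be reduced, with $n=4$ and no OEF, so that $\nu$ never equals $3$. Two overlapping blocks would have $\nu=3$, so there are no links, and $h^{1,1}(X)=\sum_ih^{1,1}(Y_i)$. A $\IP^3$ row outside all blocks would also have $\nu=3$. Every factor of $Y$ is therefore a $\IP^1$, a \emph{surface} (a block or a $\IP^2$), or a \emph{large} factor $\IP^k$ with $k\geq4$. Equation~\eqref{count} reads
\begin{equation}\label{eight}
8=\sum_r(n_r-1)+\sum_\alpha(|a_\alpha|-2),
\end{equation}
so there are at most two large factors.

\begin{theorem}\label{bound}
A member of a connected $4$-fold configuration with $h^{1,1}>8$ is elliptic. There is a non-elliptic one with $h^{1,1}=8$.
\end{theorem}

\begin{proof}
Let $X$ be non-elliptic, and reduce $M$. Suppose first that there is no block, so that $h^{1,1}=m$. If there is no $\IP^1$ row, then $m\leq8$ by~\eqref{eight}. Otherwise, note that any set with $n_S=3$ would have $\nu=3$. So there are at most two $\IP^1$ rows and no $\IP^2$ row, and $m\leq4$.

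Now let $R$ be a block. If $S$ were the rows of another factor of dimension at most $2$, then $\nu(S\cup R)\geq3$, hence $\nu(S\cup R)=4$. Lemma~\ref{jump} would make $X$ elliptic. So all other factors are large. By Lemma~\ref{dP}, $h^{1,1}(B_R)=10-K^2\leq6$, which gives $h^{1,1}(X)\leq8$.

For sharpness, take
\begin{equation}
\left[\begin{array}{c|ccccccc}
\IP^1&2&0&0&0&0&0&0\\
\IP^1&1&1&0&0&0&0&0\\
\IP^1&1&0&1&0&0&0&0\\
\IP^4&0&1&0&1&1&1&1\\
\IP^4&0&0&1&1&1&1&1
\end{array}\right].
\end{equation}
Sets of $\IP^1$ rows have $d\leq2$, and sets containing a $\IP^4$ have $d\geq4$. The matrix is reduced and has no set of type $Q$ or $V$, so neither (i) nor (ii) holds. The three $\IP^1$ rows form a block with $K^2=4$. Hence $h^{1,1}=6+2=8$.
\end{proof}

\begin{theorem}\label{hidden}
Let $M$ be a connected $4$-fold configuration without linear columns. Its members are elliptic while $M$ has no OEF if and only if $M$ has one of the forms below. In each form the surfaces have type $\IP^2$, $Q$ or $V$, at least one is not $\IP^2$, and each meets at least two outer columns.
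\begin{enumerate}
\item[(A)] Three surfaces and two outer columns.
\item[(B)] Two surfaces and a row $\IP^k$, $4\leq k\leq6$, with entries $(2,1,\dots,1)$ in the $k$ outer columns. If $k=4$, the column with entry $2$ meets a surface.
\item[(C)] A surface $B$ of type $Q$ or $V$ and three further rows, with degrees in the outer columns
\[
\left[\begin{array}{c|cccccc}
B&1&1&0&0&0&0\\
\IP^2&1&0&1&1&0&0\\
\IP^2&1&0&0&0&1&1\\
\IP^4&0&1&1&1&1&1
\end{array}\right].
\]
\end{enumerate}
Up to permutations, exactly $18$ of these matrices contain no $Q$. They are listed in Table~\ref{t:list}.
\end{theorem}

\begin{proof}
Suppose first that $M$ is reduced, has no OEF, and satisfies (ii) with sets $R,S$. A $\IP^1$ row $r$ would give $\nu(S\cup\{r\})=\nu(R\cup\{r\})=2$, and then $\nu(S\cup R)\leq3$ by submodularity. So there is no $\IP^1$ row. This also disposes of non-reduced $M$, whose reduction always has a $\IP^1$ row.

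By Lemma~\ref{dP}, every block has type $Q$ or $V$. Let there be $s\geq1$ blocks and $q$ factors $\IP^2$. The sets $R$ and $S$ lie in different surfaces, so $s+q\geq2$. The surfaces contribute $2s+q$ to~\eqref{eight}, and their entries in the outer columns add up to $2s+3q$. Each surface meets at least two outer columns, since it would otherwise have $\delta=1$.

Any two surfaces together have $\nu\geq3$, hence $\nu=4$. So an outer column that meets no large row must meet at least three surfaces. Since $2s+q\geq3$, there is at most one large row.

If there is none, there are $2(s+q)-4\geq2$ outer columns, each of degree at least $3$. So $2s+3q\geq6(s+q)-12$, that is, $4s+3q\leq12$. Hence $s+q=3$, which is (A).

Suppose there is a large row $\IP^k$. There are then $2(s+q)+k-4$ outer columns. If $s+q=2$, all $k$ of them meet $\IP^k$, with entries $(2,1,\dots,1)$. Each column with entry $1$ meets a surface, so $k-1\leq2s+3q\leq5$. For $k=4$ the remaining column must also meet a surface, or the large row would have $\nu=3$. This is (B).

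If $s+q\geq3$, at least $2(s+q)-5$ outer columns miss $\IP^k$, and each contributes at least $1$ to~\eqref{eight}. Thus
\[
8\geq(2s+q)+(k-1)+2(s+q)-5\geq8 .
\]
Equality forces $s=1$, $q=2$ and $k=4$. It also forces one column of degree $3$ missing $\IP^4$, with all others of degree $2$. This is (C).

Conversely, take one of these matrices. We claim that every set of rows not contained in one surface has $d\geq4$. Completing one row of a $V$ to the pair does not increase $d$, so it is enough to check unions of whole factors. Two surfaces have $d=4$, as do all rows together, which settles (A). In (B), the large row has $d\geq4$. Together with one surface it has $d=2+c$, where $c\geq2$ counts the outer columns meeting the other surface. In (C), each remaining union has $d=4$ or $5$. So $M$ is reduced and has no OEF. Condition (ii) holds with $R$ a block and $S$ another surface.

Finally, suppose there is no $Q$. The two rows of a $V$ are interchangeable and meet different outer columns. Form (A) gives one matrix for three $V$'s, one for two, and two for one. Form (B) with two $V$'s gives one matrix each for $k=4,5$.

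For (B) with $V$ and $\IP^2$, five units of degree must be distributed. For $k=6$ there is one way. For $k=5$, either the quadratic column takes one unit (two ways) or another column takes two (two ways). For $k=4$, exactly one column takes two units; it is the quadratic one (two ways) or another (four ways). With (C), the total is $4+2+11+1=18$.
\end{proof}

\begin{table}[t]
\begin{tabular}{|c|l|l|c|}\hline
&$Y$&outer columns&$h^{1,1}$\\ \hline
A&$V^3$&$uvw,\ uvw$&12\\
&$V^2\times\IP^2$&$uvx^2,\ uvx$&9\\
&$V\times(\IP^2)^2$&$ux^2y^2,\ uxy$&6\\
&&$ux^2y,\ uxy^2$&6\\ \hline
B&$V^2\times\IP^4$&$z^2u,\ zu,\ zv,\ zv$&9\\
&$V^2\times\IP^5$&$z^2,\ zu,\ zu,\ zv,\ zv$&9\\
&$V\times\IP^2\times\IP^4$&$z^2ux,\ zu,\ zx,\ zx$&6\\
&&$z^2x^2,\ zu,\ zu,\ zx$&6\\
&&$z^2u,\ zux,\ zx,\ zx$&6\\
&&$z^2x,\ zux,\ zu,\ zx$&6\\
&&$z^2u,\ zx^2,\ zu,\ zx$&6\\
&&$z^2x,\ zx^2,\ zu,\ zu$&6\\
&$V\times\IP^2\times\IP^5$&$z^2u,\ zu,\ zx,\ zx,\ zx$&6\\
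&&$z^2x,\ zu,\ zu,\ zx,\ zx$&6\\
&&$z^2,\ zux,\ zu,\ zx,\ zx$&6\\
&&$z^2,\ zx^2,\ zu,\ zu,\ zx$&6\\
&$V\times\IP^2\times\IP^6$&$z^2,\ zu,\ zu,\ zx,\ zx,\ zx$&6\\ \hline
C&$V\times(\IP^2)^2\times\IP^4$&$uxy,\ zu,\ zx,\ zx,\ zy,\ zy$&7\\ \hline
\end{tabular}
\caption{The elliptic $4$-fold configurations with no OEF, no linear column and no $Q$. Each monomial records the multidegree of an outer column. The letters $x,y$ stand for factors $\IP^2$, and $z$ for the large factor. The letters $u,v,w$ stand for copies of $V$; the two occurrences of such a letter refer to its two rows.\label{t:list}}
\end{table}

For instance, the fourth line of Table~\ref{t:list} is
\begin{equation}
\left[\begin{array}{c|cccc}
\IP^2&1&1&1&0\\
\IP^2&1&1&0&1\\
\IP^2&0&0&2&1\\
\IP^2&0&0&1&2
\end{array}\right].
\end{equation}
Its projections to non-empty sets of rows have images of dimension $2$ or $4$. Yet a conic bundle on the surface in the first two rows, together with the third row, fibres it elliptically over $\IP^1\times\IP^2$. This answers the question left open in~\cite{HL}.

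The list of~\cite{GHL1} has no linear columns, replaces $Q$ by $\IP^1\times\IP^1$, and keeps one matrix from each permutation class. An entry among the $462$ without an OEF is therefore elliptic exactly when it appears in Table~\ref{t:list}. In particular, at least $444$ of them are not elliptic. We have not matched the table against the electronic list, so we do not assert that all $18$ matrices occur in it.

Theorems~\ref{bound} and~\ref{hidden} also show that the largest $h^{1,1}$ of a connected $4$-fold configuration without an OEF is $12$, attained in $V^3$. This reproduces the threshold found by computer in~\cite{GHL2}. The manifold responsible for that threshold is itself elliptic.

The OEF test also fails in every higher dimension. For $n\geq4$, take $V\times\IP^{n-2}\times\IP^n$, with letters $u,x,z$, and outer columns $z^2ux$, $zu$ and $n-2$ copies of $zx$. On non-empty sets, $\nu$ takes only the values $2$, $n-2$ and $n$. So there is no OEF, while (ii) holds with $S$ the row $\IP^{n-2}$.

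\section{Conclusions and Outlook}\label{s:out}

We have shown that ellipticity of a connected CICY of dimension at least three is decided by a finite count on its configuration matrix, and that the answer is the same for all members. He and Lee inferred from the success of their network that such a pattern should exist~\cite{HL}. By Theorem~\ref{main} and Lemma~\ref{jump}, for a reduced matrix the answer depends only on the dimensions $n_r$ and on the positions of the zero entries. The criterion supplies exact labels in every dimension, and Table~\ref{t:list} shows where the OEF labels for $4$-folds must be corrected.

Three questions remain. We have considered fibrations of $X$ itself, and a manifold that fails our test might still have an elliptic flop. We have not asked which fibrations have sections. Finally, Propositions~\ref{pic} and~\ref{nef} assume that there is no OEF. Removing that assumption would allow all fibrations of all CICYs to be enumerated, as begun in~\cite{AGGL}.

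\end{document}
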